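# A short proof of the mixing formula for the ⋆-vertex-reinforced jump process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabot and Tarrès proved that the ⋆-vertex-reinforced jump process, started from a suitable random local time, is after a time change an explicit mixture of Yaglom reversible Markov jump processes. We give a short, self-contained proof of the whole theorem. The path densities of the process and of the mixture are two integrals, and we show that they satisfy the same recursion when a vertex and its dual are removed. The only integrals we need to evaluate are Gaussian and inverse Gaussian integrals in one variable.

## 1. The theorem

Let $V$ be a set of $N$ vertices with an involution $\star$. Write $V=V_0\sqcup V_1\sqcup V_1^\star$, where $V_0$ is the set of fixed points. Put $n=|V_1|$, and let $d=|V_0|+n$ be the number of *orbits* $\{i,i^\star\}$. For $u\in\mathbb R^V$ put $u^\star_i=u_{i^\star}$. The space $\mathcal H=\{u:\sum_i u_i=0\}$ is the orthogonal sum of
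$$\mathcal S_0=\{v\in\mathcal H:v^\star=v\}\qquad\text{and}\qquad \mathcal A=\{a:a^\star=-a\}.$$
Products and exponentials of vectors are taken coordinatewise. Empty determinants equal $1$, and Lebesgue measure in dimension zero is the unit mass.

Call a nonnegative $V\times V$ matrix $W$ *admissible* if $W_{ij}=W_{j^\star i^\star}$ and the directed graph with edges $\{(i,j):W_{ij}>0\}$ is strongly connected. Fix such a $W$ and a starting vertex $k$. Put $W^u_{ij}=W_{ij}e^{u_i+u_{j^\star}}$.

**The process.** Define a measure on $\mathcal A$ by
$$\nu_k(da)=e^{a_{k^\star}}\,e^{-\frac12\sum_{i,j}W_{ij}(e^{a_i+a_{j^\star}}-1)}\prod_{i\in V_1}\frac{da_i}{\sqrt{2\pi}},\qquad F_k=\nu_k(\mathcal A).$$
Let $A$ have law $\nu_k/F_k$. Given $A$, the *randomized ⋆-VRJP* $X$ starts at $k$ and jumps from $i$ to $j$ at rate $W^{A+T(t)}_{ij}$, where $T_i(t)$ is the time spent at $i$ up to time $t$. Set
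$$C(t)=\tfrac12\sum_i\big(e^{T_i(t)+T_{i^\star}(t)}-1\big),\qquad Z_s=X_{C^{-1}(s)}.$$

**The mixing measure.** Let
$$\operatorname{div}_i(u)=\sum_j(W^u_{ij}-W^u_{ji}),\qquad \mathcal U=\{u\in\mathcal H:\operatorname{div}(u)=0\}.$$
The orthogonal projection $\mathcal U\to\mathcal S_0$ is a bijection (Lemma 1). Let $\sigma$ be the measure on $\mathcal U$ that corresponds to Euclidean volume on $\mathcal S_0$.

Let $K^u$ be the generator $(K^uf)_i=\sum_jW^u_{ij}(f_j-f_i)$, and let $\det_{\mathcal A}(-K^u)$ be the determinant of the orthogonal compression of $-K^u$ to $\mathcal A$. For $u\in\mathcal U$ the rows and columns of $-K^u$ sum to zero, so its principal minors of order $N-1$ have a common value $D(W^u)$. By the matrix-tree theorem, this is the total $W^u$-weight of the directed spanning trees with a given root. Define
$$\mu_k(du)=\frac{\sqrt N\,2^{-n/2}}{(2\pi)^{(d-1)/2}}\;e^{u_{k^\star}-\sum_{i\in V_0}u_i}\;e^{-\frac12\sum_{i,j}W_{ij}(e^{u_{j^\star}-u_{i^\star}}-1)}\;\frac{\sqrt{D(W^u)}}{\det_{\mathcal A}(-K^u)}\;\sigma(du).$$

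A Markov jump process with rates $Q_{ij}$ is *Yaglom reversible* if it has an invariant measure $\pi=\pi^\star$ with $\pi_iQ_{ij}=\pi_{j^\star}Q_{j^\star i^\star}$.

**Theorem** (Sabot–Tarrès [ST, Theorem 4.2]).

1. *The limits $U_i=\lim_{t\to\infty}(A_i+T_i(t)-t/N)$ exist almost surely. The vector $U$ lies in $\mathcal U$ and has law $\mu_k/F_k$.*
2. *Given $U$, the process $Z$ is a Yaglom reversible Markov jump process with rates $W_{ij}e^{U_{j^\star}-U_{i^\star}}$.*

### Earlier proofs

When $\star$ is the identity, the theorem is due to Sabot and Tarrès [ST15]. In that case the total mass of $\mu_k$ was also computed by supersymmetry in [DSZ] and by direct integration in [STZ]. The ⋆-VRJP was introduced in [BST]. To my knowledge, the only proofs of the general theorem are the two in [ST].

- The first ([ST, §9]) uses a Feynman–Kac identity, uniform Laplace asymptotics on the manifold $\mathcal U$, and a separate estimate outside compact sets.
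- The second ([ST, §§10–12]) constructs a random Schrödinger operator, a family of interpolating measures, and an auxiliary process. It returns to $\mu_k$ through M-matrix theory and a global change of variables. Its basic two-vertex integral is evaluated by following the roots of a quartic and of its Lagrange resolvent.

Both rely on a separate proof that $U$ exists, which uses de Finetti's theorem for Markov chains.

### What is new

The proof below needs none of that machinery. There are three new points.

1. The two-vertex integral reduces to a Gaussian integral after one use of the inverse Gaussian integral (Lemma 3).
2. The factor $1/\det_{\mathcal A}(-K^u)$ is the Jacobian of the constraint that defines $\mathcal U$. Once it is written as a delta function, an orbit can be removed directly from $\mu_k$, by a change of at most two variables (§4).
3. The mixture representation is proved first, by exact comparison of path densities. The existence of $U$ then follows from the law of large numbers (§5).

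Elimination by Schur complements is borrowed from [STZ, LW, SZ, ST]; see also [DMR] for restrictions of the classical VRJP. The telescoping of path densities, and the comparison of jump counts with $W^{A+T(t)}$, also appear in [ST]. No result of these papers is assumed.

Besides calculus and Schur's determinant formula, we use three textbook facts: the formula for the path density of a jump process, the ergodic theorem for finite Markov chains, and the strong law for counting processes.

## 2. Rewriting the two measures

We first check that the objects in the theorem are well defined.

**Lemma 1.** *We have $F_k<\infty$. For each $v\in\mathcal S_0$ there is exactly one $a\in\mathcal A$ with $u=v+a\in\mathcal U$. At this point*
$$\det\big(\partial\operatorname{div}_i/\partial a_j\big)_{i,j\in V_1}=2^n\det\nolimits_{\mathcal A}(-K^u)>0.$$

*Proof.* Since $W^u_{ij}=W^u_{j^\star i^\star}$, we have $\operatorname{div}(u)\in\mathcal A$. So we may assume $n\ge1$. The same symmetry shows that $(\operatorname{div}_i(v+a))_{i\in V_1}$ is the gradient, in the coordinates $(a_i)_{i\in V_1}$, of
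$$E_v(a)=\tfrac12\sum_{i,j}W^v_{ij}e^{a_i-a_j}.$$
A simple path from a maximum of $a\neq0$ to a minimum contains an edge with $a_i-a_j\ge\|a\|_\infty/N$. Hence $E_v(a)\ge c_ve^{\|a\|_\infty/N}$ with $c_v>0$. Taking $v=0$ gives $F_k<\infty$.

The Hessian of $E_v$ is the form $b\mapsto\frac12\sum W^{v+a}_{ij}(b_i-b_j)^2$, which is positive definite on $\mathcal A$. So $E_v$ has exactly one critical point. There the divergence vanishes, so the Hessian equals $b\mapsto -b\cdot K^ub$. The factor $2^n$ appears because the coordinate vectors $e_i-e_{i^\star}$ are orthogonal with squared length $2$. ∎

**Delta functions.** Let $g$ be a smooth map with values in $\mathbb R^n$. Suppose that, in some coordinates $(v,a)$ with $a\in\mathbb R^n$, the set $\{g=0\}$ is a graph $a=a(v)$ along which $\partial_ag$ is invertible. For a smooth measure $\omega=\rho\,dv\,da$, define as usual
$$\delta(g)\,\omega=\rho\,|\det\partial_ag|^{-1}\,dv\quad\text{on }\{g=0\}.\tag{1}$$
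Near the graph, $(v,g)$ are local coordinates. So (1) is the vague limit of $(2\varepsilon)^{-n}\mathbf 1_{\{\|g\|_\infty<\varepsilon\}}\,\omega$ as $\varepsilon\to0$, and it does not depend on the coordinates used.

**The measure $\mu_k$.** The map $u\mapsto x=e^{u^\star}$ identifies $\mathcal H$ with the positive vectors modulo scalar multiples. On this space define
$$\beta_i=\frac{(Wx)_i}{x_i},\qquad g=(\beta_i-\beta_{i^\star})_{i\in V_1},\qquad \Delta_k=\det\big(\operatorname{diag}\beta-W\big)_{V\setminus\{k\}}.$$
Let $\omega_V$ be the measure $\prod_{i\ne k}dx_i/x_i$ in the chart $x_k=1$. The vectors $e_i-e_k$, $i\neq k$, have Gram determinant $N$, so $\omega_V$ is $\sqrt N$ times Euclidean volume on $\mathcal H$. That is,
$$\omega_V=\sqrt N\,2^{n/2}\,dv\prod_{i\in V_1}da_i .$$

Since $W^u_{ij}=x_{i^\star}W_{ij}x_j$, we have
$$\operatorname{div}_i=x_ix_{i^\star}(\beta_i-\beta_{i^\star}),\qquad -K^u=\operatorname{diag}(x^\star)\,(\operatorname{diag}\beta-W)\,\operatorname{diag}(x).$$
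Thus $\mathcal U=\{g=0\}$. Here $x_ix_{i^\star}=e^{2v_i}$ does not depend on $a$, and $\prod_i x_i=1$. With Lemma 1 we get, on $\mathcal U$,
$$\delta(g)\,\omega_V=\frac{\sqrt N\,2^{-n/2}\,e^{-\sum_{i\in V_0}u_i}}{\det_{\mathcal A}(-K^u)}\,\sigma,\qquad \sqrt{\Delta_k\,x_k/x_{k^\star}}=e^{u_{k^\star}}\sqrt{D(W^u)}.$$
Put $c_W=e^{\frac12\sum_{i,j}W_{ij}}$. It follows that the measures
$$m_k^W=(2\pi)^{-(d-1)/2}\sqrt{\Delta_k\,x_k/x_{k^\star}}\;\delta(g)\,\omega_V\tag{2}$$
satisfy
$$\mu_k=c_W\,e^{-\frac12\sum_i\beta_i}\,m_k^W,\qquad m_j^W=\frac{x_j}{x_k}\,m_k^W.\tag{3}$$

**The measure $\nu_k$.** Put $\langle y,z\rangle=\sum_iy_{i^\star}z_i$. The condition $W_{ij}=W_{j^\star i^\star}$ says that $W$ is self-adjoint for this symmetric bilinear form.

For a positive vector $r=r^\star$, consider the set $\{y\in(0,\infty)^V:yy^\star=r\}$. On it, $y_i=\sqrt{r_i}$ for $i\in V_0$, and $(y_i)_{i\in V_1}$ are free coordinates. Give it the measure
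$$\lambda_r(dy)=\prod_{i\in V_0}\frac1{y_i}\;\prod_{i\in V_1}\frac{dy_i}{\sqrt{2\pi}\,y_i}.$$
In the variable $y=e^{a^\star}$,
$$\nu_k=c_W\,y_k\,e^{-\frac12\langle y,Wy\rangle}\,\lambda_{\mathbf 1}(dy).\tag{4}$$
Neither $\lambda_r$ nor $m^W_k$ depends on the choice of $V_1$.

The theorem rests on the equality of two integrals:
$$L_k^W(r)=\int y_k\,e^{-\frac12\langle y,Wy\rangle}\,\lambda_r(dy),\qquad M_k^W(r)=\int e^{-\frac12\sum_ir_i\beta_i}\,dm_k^W .$$

**Proposition 2.** *For every admissible $W$, every $k\in V$ and every positive $r=r^\star$, we have $L^W_k(r)=M^W_k(r)$.*

## 3. The integral over one orbit

Recall the inverse Gaussian integral: for $z>0$ and $p\ge0$,
$$\int_0^\infty e^{-\frac12(z^2t+p^2/t)}\,\frac{dt}{\sqrt{2\pi t}}=\frac{e^{-pz}}{z}.\tag{5}$$
For $p=0$ this is the Gaussian integral. For $p>0$, the substitution $t\mapsto p^2/(z^2t)$ shows that multiplying the integrand by $p/(zt)$ does not change the integral. Averaging the two forms and putting $\zeta=z\sqrt t-p/\sqrt t$ gives $z^{-1}e^{-pz}\int_{\mathbb R}e^{-\zeta^2/2}d\zeta/\sqrt{2\pi}$. This is the classical Cauchy–Schlömilch argument.

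Let $O$ be a single orbit, and let $B$ be a nonnegative $O\times O$ matrix with zero diagonal. Its spectral radius is $h=0$ if $|O|=1$, and $h=\sqrt{B_{12}B_{21}}$ if $O=\{1,2\}$. For real $b>h$ put
$$G_b=(b-B)^{-1}=\sum_{l\ge0}b^{-l-1}B^l,\qquad \kappa(db)=\frac{db}{\sqrt{2\pi\det(b-B)}}.$$

**Lemma 3.** *Let $\eta\in[0,\infty)^O$ and let $r>0$ be a scalar. With $\lambda_r$ taken on the vertex set $O$,*
$$\int e^{-\frac12\langle y,By\rangle-\langle\eta,y\rangle}\,\lambda_r(dy)=\int_h^\infty e^{-\frac12|O|rb-\frac12\langle\eta,G_b\eta\rangle}\,\kappa(db).\tag{6}$$

*Proof.* If $|O|=1$, this is (5) with $z=\sqrt r$ and $p=\eta$.

Let $O=\{1,2\}$. Write $B_{21}=\alpha^2$ and $B_{12}=\gamma^2$ with $\alpha,\gamma\ge0$, so that $h=\alpha\gamma$. Then $y_2=r/y_1$, and
$$\langle y,By\rangle=\alpha^2y_1^2+\gamma^2y_2^2,\qquad \langle\eta,y\rangle=\eta_2y_1+\eta_1y_2,\qquad \langle\eta,G_b\eta\rangle=\frac{2b\eta_1\eta_2+\alpha^2\eta_1^2+\gamma^2\eta_2^2}{b^2-h^2}.$$

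Suppose first that $h=0$, say $\gamma=0$. If $\eta_1>0$, then (6) is the substitution $b=\eta_1/y_1$. If $\eta_1=0$, both sides are infinite.

Now suppose that $h>0$. Put
$$\xi=\alpha y_1-\gamma y_2,\qquad z=\alpha y_1+\gamma y_2,\qquad p=\tfrac12\Big(\frac{\eta_2}\alpha+\frac{\eta_1}\gamma\Big),\qquad q=\tfrac12\Big(\frac{\eta_2}\alpha-\frac{\eta_1}\gamma\Big).$$
As $y_1$ runs over $(0,\infty)$, the variable $\xi$ increases through $\mathbb R$, and
$$\frac{dy_1}{y_1}=\frac{d\xi}z,\qquad z^2=\xi^2+4hr,\qquad \langle y,By\rangle=\xi^2+2hr,\qquad\langle\eta,y\rangle=pz+q\xi .$$
The left side of (6) therefore contains the factor $e^{-pz}/z$. Replacing this factor by the integral (5) makes the $\xi$-integral Gaussian:
$$\int_{\mathbb R}e^{-\frac12\xi^2-hr-q\xi}\;\frac{e^{-pz}}z\,\frac{d\xi}{\sqrt{2\pi}}
=\int_0^\infty\exp\Big(-hr(1+2t)-\frac{p^2}{2t}+\frac{q^2}{2(1+t)}\Big)\frac{dt}{\sqrt{2\pi t(1+t)}}.$$
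Put $b=h(1+2t)$. Then $dt/\sqrt{2\pi t(1+t)}=\kappa(db)$, and
$$\frac{p^2}t-\frac{q^2}{1+t}=\frac{2bh(p^2-q^2)+2h^2(p^2+q^2)}{b^2-h^2}=\langle\eta,G_b\eta\rangle .$$
This proves (6). ∎

## 4. Proof of Proposition 2

We use induction on the number $d$ of orbits. Erasing the diagonal of $W$ leaves $g$ and $\Delta_k$ unchanged, and multiplies both $L^W_k(r)$ and $M^W_k(r)$ by $e^{\frac12\sum_i r_iW_{ii}}$. So at each stage we may assume that the diagonal is zero.

### One orbit

If $V=\{k\}$, both sides equal $1$. Otherwise write $V=\{1,2\}$ with $k=1$, $W_{21}=\alpha^2$ and $W_{12}=\gamma^2$, where $\alpha,\gamma>0$. By (5) with $t=y_1^2$,
$$L^W_1(r)=\int_0^\infty e^{-\frac12(\alpha^2y_1^2+\gamma^2r_1^2/y_1^2)}\frac{dy_1}{\sqrt{2\pi}}=\frac{e^{-\alpha\gamma r_1}}{2\alpha}.$$
In the chart $x_1=1$, the function $g=\gamma^2x_2-\alpha^2/x_2$ vanishes only at $x_2=\alpha/\gamma$. At that point $x_2\,g'=2\alpha\gamma$ and $\beta_1=\beta_2=\Delta_1=\alpha\gamma$. So (2) gives $M^W_1(r)=e^{-\alpha\gamma r_1}\gamma/(2\alpha\gamma)$, which is the same number.

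### Removing an orbit

Let $d\ge2$. Choose an orbit $O$ that does not contain $k$, and put $I=V\setminus O$. Use the notation of §3 with $B=W_{OO}$, and write $r_O$ for the common value of $r$ on $O$. For $b>h$ set
$$W_b=W_{II}+W_{IO}\,G_b\,W_{OI}.$$
This matrix is admissible on $I$. Indeed, it is nonnegative and self-adjoint for $\langle\cdot,\cdot\rangle$, and each excursion of a path through $O$ gives an edge of $W_b$.

By the induction hypothesis, it suffices to show that both $\Phi=L$ and $\Phi=M$ satisfy
$$\Phi^W_k(r)=\int_h^\infty e^{-\frac12|O|r_Ob}\;\Phi_k^{W_b}(r_I)\;\kappa(db).\tag{7}$$

**Proof of (7) for $L$.** Fix $y_I$ and put $\eta=W_{OI}y_I$. Then
$$\langle y,Wy\rangle=\langle y_I,W_{II}y_I\rangle+2\langle\eta,y_O\rangle+\langle y_O,By_O\rangle,$$
$$\langle y_I,W_by_I\rangle=\langle y_I,W_{II}y_I\rangle+\langle\eta,G_b\eta\rangle .$$
Integrate over $y_O$ with Lemma 3, and then over $y_I$ with Tonelli's theorem.

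**Proof of (7) for $M$.** Work in the chart $x_k=1$ and fix $x_I$. We change variables from $x_O$ to $\beta_O$. Put $\eta=W_{OI}x_I$ and $H=\operatorname{diag}\beta_O-B$. The definition of $\beta_O$ reads
$$Hx_O=\eta.\tag{8}$$

The map $x_O\mapsto\beta_O$ is a diffeomorphism from $(0,\infty)^O$ onto $\{\beta_O\in(0,\infty)^O:\det H>0\}$. For $|O|=1$ this is clear, because $\eta>0$. For $O=\{1,2\}$, equation (8) gives
$$(\det H)\,x_O=(\beta_2\eta_1+W_{12}\eta_2,\ \ \beta_1\eta_2+W_{21}\eta_1).$$
Since $I$ can be reached from both $1$ and $2$, the right side is positive whenever $\beta_O$ is. A positive $x_O$ gives a positive $\beta_O$, and hence $\det H>0$. Conversely, a positive $\beta_O$ with $\det H>0$ gives a positive $x_O=H^{-1}\eta$.

Differentiating (8) gives $H\,dx_O=-\operatorname{diag}(x_O)\,d\beta_O$. Therefore
$$\omega_V=\frac{\prod_{i\in O}d\beta_i}{\det H}\;\omega_I .$$

Let $W'=W_{II}+W_{IO}H^{-1}W_{OI}$, and use primes for quantities computed from $(W',x_I)$. By (8), $W'x_I=(Wx)_I$. This and Schur's determinant formula give
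$$\beta_i=\beta_i'\quad(i\in I),\qquad \Delta_k=\det H\cdot\Delta_k' .$$

If $|O|=1$, put $b=\beta_O$. Then $W'=W_b$ and $g=g'$. If $O=\{1,2\}$, then $g=(\beta_1-\beta_2,\,g')$. The first constraint says that $\beta_1=\beta_2=b$ for some $b>h$, and then again $W'=W_b$. In both cases
$$\delta(g)\,\omega_V=\frac{db}{\det(b-B)}\;\delta(g')\,\omega_I .$$
To check this when $|O|=2$, write $x_I$ in the coordinates $(v',a')$ of Lemma 1, and apply (1) with $(\beta_2,a')$ as the dependent variables. The Jacobian matrix is block triangular. Its diagonal blocks are $-1$ and $\partial_{a'}g'$, and the latter is invertible by Lemma 1 for $W_b$.

Substituting in (2), we obtain
$$m_k^W=\kappa(db)\;m_k^{W_b}(dx_I).$$
Integrating $e^{-\frac12\sum_ir_i\beta_i}$ gives (7) for $M$. This proves Proposition 2. ∎

## 5. Proof of the theorem

The diagonal of $W$ affects none of $X$, $\nu_k$ and $\mu_k$, so take it to be zero. We drop the superscript $W$. By (3), (4) and Proposition 2,
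$$F_k=c_WL_k(\mathbf 1)=c_WM_k(\mathbf 1)=\mu_k(\mathcal U).$$
So $\mu_k/F_k$ is a probability measure.

For $u\in\mathcal U$ and $x=e^{u^\star}$, let $P^u$ be the law of the Markov jump process started at $k$ with rates $W_{ij}x_j/x_i=W_{ij}e^{u_{j^\star}-u_{i^\star}}$. Under the measure $\pi=xx^\star$, the flow along $(i,j)$ is $W^u_{ij}$. This flow is divergence-free and satisfies $W^u_{ij}=W^u_{j^\star i^\star}$. Hence $\pi$ is invariant and $P^u$ is Yaglom reversible.

### Step 1. The dynamics of $Z$

Put $Y(s)=e^{(A+T(t))^\star}$, where $s=C(t)$. While the process is at $i$, we have $ds=Y_iY_{i^\star}\,dt$. Only the coordinate $Y_{i^\star}$ moves, and $dY_{i^\star}/ds=1/Y_i$. Hence, given $A$, the jumps of $Z$ along $(i,j)$ have intensity
$$q_{ij}(s)=\mathbf 1_{\{Z_{s-}=i\}}\,W_{ij}\,Y_j/Y_i .$$
Let $\ell_i(s)$ be the time spent by $Z$ at $i$ up to time $s$. The product rule gives
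$$Y_iY_{i^\star}=1+\ell_i+\ell_{i^\star},\qquad \frac d{ds}\big(W_{ij}Y_{i^\star}Y_j\big)=q_{ij}+q_{j^\star i^\star}.\tag{9}$$
Summing the second identity over $i,j$ shows that the total jump rate is $\frac d{ds}\frac12\langle Y,WY\rangle$.

### Step 2. The law of $Z$

Fix a path on $[0,s]$ from $k$ to some vertex $j$. Let $w$ be the product of the entries of $W$ along its jumps, and put $r=\mathbf 1+\ell(s)+\ell(s)^\star$. The density of the path, with respect to Lebesgue measure on its jump times, is the product of its jump rates and its holding probabilities. Put
$$f_i(y)=\frac{y_i}{\prod_{l\in V_0}y_l}\;e^{-\frac12\langle y,Wy\rangle}.$$
During a stay at $i$, the ratio $Y_i/\prod_{l\in V_0}Y_l$ is constant. By Step 1, the holding probability is therefore the value of $f_i(Y)$ at the end of the stay divided by its value at the start. The rate of a jump from $i$ to $i'$ is $W_{ii'}f_{i'}(Y)/f_i(Y)$. The product telescopes, and the density given $A$ is
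$$w\,\frac{f_j(Y(s))}{f_k(Y(0))}.$$

By (4), $Y(0)$ has law $f_k\,\lambda_{\mathbf 1}/L_k(\mathbf 1)$. Also $Y(s)=\theta\,Y(0)$, where $\theta=e^{T(t)^\star}$ depends only on the path and satisfies $\theta\theta^\star=r$. Since $dy_i/y_i$ is scale invariant, averaging over $A$ gives the density
$$\frac w{L_k(\mathbf 1)}\int f_j(\theta y)\,\lambda_{\mathbf 1}(dy)=w\,\frac{L_j(r)}{L_k(\mathbf 1)}.$$

Under $P^u$, the same path has density $w\,(x_j/x_k)\,e^{-\sum_i\ell_i\beta_i}$. We have $\beta=\beta^\star$ on $\mathcal U$. So by (3), averaging over $\mu_k/F_k$ gives the density
$$w\,\frac{M_j(r)}{L_k(\mathbf 1)}.$$

By Proposition 2 the two densities agree, for every $s$ and every path. Therefore
$$\operatorname{Law}(Z)=\int_{\mathcal U}P^u\;\frac{\mu_k(du)}{F_k}.\tag{10}$$

### Step 3. The limit of the local times

Let $J_{ij}(s)$ count the jumps of $Z$ along $(i,j)$ up to time $s$. Rescale $x$ so that $\sum_ix_ix_{i^\star}=1$. By the ergodic theorem, $P^u$-almost surely,
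$$\ell_i(s)/s\to x_ix_{i^\star},\qquad J_{ij}(s)/s\to W_{ij}\,x_{i^\star}x_j.\tag{11}$$
These limits determine $x_j/x_i$ on every edge, and hence they determine $u$. So there is a measurable function $\hat U$ of the path such that $\hat U=u$ holds $P^u$-almost surely, for every $u\in\mathcal U$.

By (10), $\hat U(Z)$ has law $\mu_k/F_k$, and the conditional law of $Z$ given $\hat U$ is $P^{\hat U}$. In particular, (11) holds almost surely for the randomized process, with $x$ proportional to $e^{\hat U^\star}$. It remains to show that $A+T(t)-t/N\to\hat U$.

The strong law for counting processes says that a counting process $J$ with continuous compensator $\Lambda$ satisfies $J(s)\sim\Lambda(s)$ almost surely on $\{J(\infty)=\infty\}$. (Such a $J$ is a unit Poisson process run with the clock $\Lambda$.) Apply this to each $J_{ij}$, in the filtration generated by $A$ and $Z$. By (9) and (11), for every edge $(i,j)$,
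$$W_{ij}Y_{i^\star}Y_j\sim J_{ij}+J_{j^\star i^\star}\sim 2s\,W_{ij}\,x_{i^\star}x_j,\qquad Y_{i^\star}Y_i\sim2s\,x_{i^\star}x_i .$$
Dividing gives $Y_j/Y_i\to x_j/x_i$ on every edge. By connectedness this holds for all $i,j$. Equivalently,
$$\big(A_j+T_j(t)\big)-\big(A_i+T_i(t)\big)\longrightarrow\hat U_j-\hat U_i\qquad\text{for all }i,j .$$
Average over $i$, using $\sum_i(A_i+T_i(t))=t$ and $\sum_i\hat U_i=0$. This gives $A_j+T_j(t)-t/N\to\hat U_j$.

Thus $U$ exists and equals $\hat U$ almost surely, which proves both parts of the theorem. ∎

## 6. A by-product: the Schrödinger identity

This section is not needed for the theorem. Iterating Lemma 3 also gives the integral identity that underlies the random Schrödinger representation in [ST].

For $\beta=\beta^\star$ put $H_\beta=\operatorname{diag}\beta-W$. Write $H_\beta>0$ if all eigenvalues of $H_\beta$ have positive real part. For a matrix with nonpositive off-diagonal entries, this is equivalent to positivity of all leading principal minors [BP, Chapter 6, Theorem 2.3].

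**Corollary 4.** *Let $W\ge0$ satisfy $W_{ij}=W_{j^\star i^\star}$, with no connectivity assumption. For $\eta\in[0,\infty)^V$ and positive $r=r^\star$, the following holds in $(0,\infty]$:*
$$\int e^{-\frac12\langle y,Wy\rangle-\langle\eta,y\rangle}\,\lambda_r(dy)=\int_{H_\beta>0}e^{-\frac12\sum_ir_i\beta_i-\frac12\langle\eta,H_\beta^{-1}\eta\rangle}\;\frac{\prod_{i\in V_0\cup V_1}d\beta_i}{\sqrt{(2\pi)^d\det H_\beta}}.$$

*Proof.* A shift of $\beta$ removes the diagonal of $W$. The case $d=1$ is then Lemma 3.

For $d\ge2$, choose an orbit $O$ and use the notation of §4. Put $\eta_b=\eta_I+W_{IO}G_b\eta_O$. Integrate over $y_O$ with Lemma 3, applied to the vector $\eta_O+W_{OI}y_I$. The left side becomes
$$\int_h^\infty e^{-\frac12|O|r_Ob-\frac12\langle\eta_O,G_b\eta_O\rangle}\left(\int e^{-\frac12\langle y_I,W_by_I\rangle-\langle\eta_b,y_I\rangle}\lambda_{r_I}(dy_I)\right)\kappa(db).$$
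Apply the induction hypothesis to the inner integral. Let $\beta$ equal $b$ on $O$, and put $H'=\operatorname{diag}\beta_I-W_b$. Schur's formulas give
$$\det H_\beta=\det(b-B)\det H',\qquad \langle\eta,H_\beta^{-1}\eta\rangle=\langle\eta_O,G_b\eta_O\rangle+\langle\eta_b,H'^{-1}\eta_b\rangle .$$
With the vertices of $O$ listed first, the criterion by leading minors shows that $H_\beta>0$ if and only if $b>h$ and $H'>0$. We obtain the right side. ∎

Taking $r=\theta\theta^\star$ for $\theta\in(0,\infty)^V$, and multiplying by $e^{\frac12\langle\theta,W\theta\rangle+\langle\eta,\theta\rangle}\prod_{i\in V_0}\theta_i$, gives the identity of [ST, Theorem 6.2].

## References

[BP] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*, Academic Press, 1979.

[BST] S. Bacallado, C. Sabot and P. Tarrès, The ⋆-edge-reinforced random walk, arXiv:2102.08984.

[DMR] M. Disertori, F. Merkl and S. W. W. Rolles, Restrictions of some reinforced processes to subgraphs, arXiv:2411.06195.

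[DSZ] M. Disertori, T. Spencer and M. R. Zirnbauer, Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model, *Comm. Math. Phys.* 300 (2010), 435–486.

[LW] G. Letac and J. Wesołowski, Multivariate reciprocal inverse Gaussian distributions from the Sabot–Tarrès–Zeng integral, *J. Multivariate Anal.* 175 (2020), 104559.

[ST] C. Sabot and P. Tarrès, The ⋆-vertex-reinforced jump process, arXiv:2102.08988. Numbering refers to the version containing both parts. Part II also appeared separately as arXiv:2401.02782.

[ST15] C. Sabot and P. Tarrès, Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model, *J. Eur. Math. Soc.* 17 (2015), 2353–2378.

[STZ] C. Sabot, P. Tarrès and X. Zeng, The vertex reinforced jump process and a random Schrödinger operator on finite graphs, *Ann. Probab.* 45 (2017), 3967–3986.

[SZ] C. Sabot and X. Zeng, A random Schrödinger operator associated with the vertex reinforced jump process on infinite graphs, *J. Amer. Math. Soc.* 32 (2019), 311–349.
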